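# Non-Homeomorphic Lagrangian Fillings from Circles in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Cao, Gallup, Hayden, and Sabloff that a Legendrian link in the standard contact $S^3$ can have $p(N)$ non-homeomorphic exact orientable Lagrangian fillings. The fillings are obtained by cutting a planar domain along circles, and all of them have genus zero.

## 1. Introduction

A Legendrian link remembers part of the topology of the Lagrangian surfaces that it bounds. Chantraine [Ch] showed that an orientable filling $L$ of $\Lambda$ satisfies $\chi(L)=-tb(\Lambda)$, which fixes the homeomorphism type of $L$ when $\Lambda$ is a knot. Homeomorphic fillings may still differ up to Hamiltonian isotopy [CG, EHK] or smooth isotopy [CP, LT]. For links, Cao, Gallup, Hayden, and Sabloff discovered that even the homeomorphism type can vary, and they called such links **polyfillable**. Write $p(N)$ for the number of partitions of $N$.

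**Theorem 1.1** ([CGHS, Theorem 1.2]). *Given $N>1$, some oriented Legendrian link in $(S^3,\xi_0)$ bounds $p(N)$ oriented exact Lagrangian fillings, no two of which are homeomorphic.*

The proof in [CGHS], which is the only one we know of, works with front diagrams. It builds two cobordisms between a pair of tangles out of Legendrian isotopies and handle attachments. It then appeals to the existence theorem for decomposable cobordisms and to Chantraine's formula.

Our proof needs none of these tools. It rests on the fact that four points on the boundary of a disk have two crossingless matchings. We rotate these matchings around a circle in a planar domain. One of them cuts the domain along the circle, while the other leaves the domain whole and adds a separate annulus. The two surfaces agree at infinity, and a single change of coordinates turns them into fillings of a link in $S^3$. Theorem 1.1 follows by cutting a chain of $N$ pairs of pants in all possible ways.

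Several of the ideas have earlier sources. The choice between "joining" and "splitting", and the indexing of fillings by compositions, come from [CGHS]. Sweeping out a Lagrangian with a plane curve is the method of Polterovich surgery [Po]; see [MW] for clean intersections and [PW, §2] for curves of zero area. Lagrangians that lie over a domain and approach the conormal of its boundary appear in [NZ]. The closest construction to ours is that of the conjugate Lagrangians in [STWZ, §4.2]. Lemma 2.1 is an explicit form of the standard embedding of the unit cotangent bundle of the plane in $S^3$. Our contribution is the arc replacement of Section 3 and the resulting proof.

Section 2 sets up the coordinates and the arcs, and Section 3 proves Theorem 1.1. Neither uses any outside result. In Section 4 we attach standard handles to recover the refinement in [CGHS] that also controls the number of components of the filling.

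## 2. Lagrangian Fillings and the Cotangent Bundle

### 2.1. Fillings

Give $\mathbb R^4=\mathbb R^2_x\times\mathbb R^2_y$ the Liouville form
$$\lambda_0=\tfrac12(y\cdot dx-x\cdot dy),$$
whose restriction to $S^3$ defines $\xi_0$. The map $(t,w)\mapsto e^{t/2}w$ identifies the symplectization of $S^3$ with $\mathbb R^4\setminus\{0\}$.

An **exact Lagrangian filling** of an oriented Legendrian link $\Lambda\subset S^3$ is a properly embedded oriented surface $L\subset\mathbb R^4$ that misses the origin and satisfies two conditions:

- outside some ball, $L$ is the oriented cone over $\Lambda$;
- $\lambda_0|_L$ has a compactly supported primitive.

This is the strong form of exactness used in [EHK], in which the primitive takes the same value on all ends. After rescaling, $L\cap B^4$ is a collared filling in the ball.

### 2.2. Fillings from the Cotangent Bundle

Give $T^*\mathbb R^2=\mathbb R^2_q\times\mathbb R^2_\eta$ the form $\lambda=\eta\cdot dq$. Call a properly embedded oriented surface $L\subset T^*\mathbb R^2$ **admissible** if:

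1. $L$ lies over a compact subset of $\mathbb R^2_q\setminus\{0\}$;
2. $\lambda|_L=df$ for a compactly supported function $f$;
3. for some $R\ge1$ and some closed $1$-manifold $\Gamma\subset\{|\eta|=1\}$,
$$L\cap\{|\eta|\ge R\}=\{(q,s\eta):(q,\eta)\in\Gamma,\ s\ge R\}.$$

We give $\Gamma$ the boundary orientation and call it the **end** of $L$.

**Lemma 2.1.** *There is a diffeomorphism $\Phi:\mathbb R^4\to T^*\mathbb R^2$ such that, for every admissible $L$, the surface $\Phi^{-1}(L)$ is an exact Lagrangian filling of an oriented Legendrian link $\Lambda\cong\Gamma$ that depends only on the end $\Gamma$.*

*Proof.* Choose a smooth nondecreasing function $h:[0,\infty)\to(0,\infty)$ that is constant near $0$ and has $h(r)=r$ for $r\ge1$. Then $\psi(y)=h(|y|)\,y$ is a diffeomorphism of $\mathbb R^2$ that preserves the unit disk. Define $\Phi(x,y)=(q,\eta)$ by
$$\eta=\psi(y),\qquad D\psi(y)^{T}q=x.$$
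This is a diffeomorphism taking $0$ to $0$. Since $q\cdot d\eta=x\cdot dy$, we have
$$\Phi^*\lambda=d(q\cdot\eta)-x\cdot dy=\lambda_0+dG,\qquad G=q\cdot\eta-\tfrac12\,x\cdot y.$$

On $\{|y|\ge1\}=\{|\eta|\ge1\}$, the map $\psi$ is homogeneous of degree two. Hence $D\psi(y)y=2\eta$ there, so $x\cdot y=2\,q\cdot\eta$ and $G=0$. Homogeneity also gives
$$\Phi(sx,sy)=(q,s^2\eta)\qquad\text{for } |y|\ge1,\ s\ge1.\tag{2.1}$$

Now let $L$ be admissible. By (1), the surface $\Phi^{-1}(L)$ misses the origin, and its part with $|\eta|\le R$ is compact. By (2), the restriction of $\lambda_0$ to it has the compactly supported primitive $f\circ\Phi-G$. In particular it is Lagrangian.

Let $\Lambda$ be the radial projection to $S^3$ of $\Phi^{-1}(\Gamma)\subset\{|y|=1\}$. Radial projection embeds $\{|y|=1\}$ in $S^3$, so $\Lambda$ is an oriented link. By (3) and (2.1), $\Phi^{-1}(L)$ is the cone over $\Lambda$ outside a large ball. Far out on this cone $\lambda_0$ vanishes, so $\Lambda$ is Legendrian. $\square$

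### 2.3. Rotating Arcs

Let $C\subset\mathbb R^2$ be the circle with center $c$ and radius $\rho$, and let $0<3\epsilon<\rho$. The **collar** of $C$ is the set of points within distance $3\epsilon$ of $C$. Write $e_\theta=(\cos\theta,\sin\theta)$ and consider the proper embedding
$$F_C:[-3,3]\times\mathbb R\times S^1\to T^*\mathbb R^2,\qquad F_C(u,v,\theta)=\bigl(c+(\rho+\epsilon u)e_\theta,\ v\,e_\theta\bigr).$$
Since $e_\theta\cdot de_\theta=0$,
$$F_C^*\lambda=\epsilon\,v\,du.\tag{2.2}$$

The **rotation** of an oriented embedded arc $\gamma\subset[-3,3]\times\mathbb R$ around $C$ is the annulus $F_C(\gamma\times S^1)$, with the product orientation. The $u$-axis, directed to the right, rotates to the collar in the zero section with its usual orientation.

We use four smooth arcs, drawn schematically in Figure 1.

- $\gamma_-$ lies in $\{u\le-1\}$. It starts at $(-3,0)$, follows the $u$-axis at first, and eventually runs up the line $u=-1$.
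- $\gamma_+$ is the mirror image of $\gamma_-$ in the $v$-axis. It is directed down the line $u=1$ and finishes at $(3,0)$.
- $\gamma_0$ is the graph, directed to the right, of a function $g$ supported in $(-2,2)$ with $g=-1$ on $[-1,1]$.
- $\gamma_\cup$ lies in $[-1,1]\times(-1,\infty)$. It comes down the line $u=1$ and goes back up the line $u=-1$.

```
          ↑     ↓                        ↑     ↓
      γ₋  │     │  γ₊                    │ γ∪  │
    →─────╯     ╰─────→            →───╮ ╰─────╯ ╭───→
                                       ╰─────────╯ γ₀
           split                          join
```

*Figure 1. Two pairs of disjoint arcs with the same oriented ends.*

We choose the arcs so that
$$\int_\gamma v\,du=0\quad\text{for each of the four.}\tag{2.3}$$
For $\gamma_-$, round the corner of an L-shaped arc and push part of its horizontal segment down until the integral vanishes. The condition for $\gamma_+$ follows by symmetry. For $\gamma_0$, take $\int g=0$. For $\gamma_\cup$, take a U whose bottom is the graph over $(-1,1)$ of a function with mean zero and absolute value less than $1$.

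The form $v\,du$ vanishes on the $u$-axis and on vertical lines. By (2.2) and (2.3), on the rotation of each arc the form $\lambda$ therefore has a primitive that is zero near the edges of the collar and zero for large $|\eta|$.

## 3. Polyfillable Links from Circles

### 3.1. A First Example

Let $P$ be a round annulus in the zero section, and let $C$ be a small circle bounding a disk in $P$. Bend the two edges of $P$ off to infinity by rotating $\gamma_-$ around the outer edge and $\gamma_+$ around the inner edge. There are two ways to modify this surface over the collar of $C$.

**Split.** Replace the collar by the rotation of $\gamma_-\cup\gamma_+$. The result is a pair of pants together with a disk.

**Join.** Replace the collar by the rotation of $\gamma_0\cup\gamma_\cup$. The result is two annuli.

These surfaces have the same end, so Lemma 2.1 produces a polyfillable link with four components.

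### 3.2. The Arc Replacement Construction

The same choice can be made independently at any number of circles.

**Theorem 3.1.** *Let $P\subset\mathbb R^2$ be a compact connected surface bounded by round circles, and let $C_1,\dots,C_m$ be disjoint round circles in its interior. There is an oriented Legendrian link $\Lambda\subset(S^3,\xi_0)$ that has, for every $S\subset\{1,\dots,m\}$, an exact Lagrangian filling $L_S$ diffeomorphic to the disjoint union of*
$$\operatorname{int}P\setminus\bigcup_{j\in S}C_j$$
*and $m-|S|$ open annuli.*

*Proof.* Translate $P$ off the origin. Choose $\epsilon$ so small that the collars of the $C_j$ and of the boundary circles are pairwise disjoint and miss the origin. Let $P_0$ be the part of $P$ outside the open collars, regarded as an oriented surface in the zero section. Form $L'_S$ by adding to $P_0$ the rotations of:

- $\gamma_-$ around the outer boundary circle, and $\gamma_+$ around each inner boundary circle;
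- $\gamma_-\cup\gamma_+$ around $C_j$ for $j\in S$;
- $\gamma_0\cup\gamma_\cup$ around $C_j$ for $j\notin S$.

Where a rotation meets $P_0$, it agrees with the oriented zero section. Thus $L'_S$ is a smooth oriented surface. It is properly embedded because the collars are disjoint, as are the arcs used over any one collar.

The primitives from Section 2.3 extend by zero over $P_0$ to a compactly supported primitive of $\lambda|_{L'_S}$. For large $R$, the part of $L'_S$ in $\{|\eta|\ge R\}$ is swept out by the vertical rays of the arcs. In both the split and the join, these are a ray directed up $u=-1$ and a ray directed down $u=1$. So $L'_S$ is admissible, and its oriented end does not depend on $S$. By Lemma 2.1, the surfaces $L_S=\Phi^{-1}(L'_S)$ all fill the same oriented Legendrian link.

It remains to read off the topology. Each rotation of $\gamma_\pm$ attaches a half-open annulus to one boundary circle of $P_0$. Each rotation of $\gamma_0$ restores the deleted collar. Each rotation of $\gamma_\cup$ is a separate open annulus. $\square$

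### 3.3. A Chain of Pairs of Pants

*Proof of Theorem 1.1.* Let $P$ be the annulus $\{1\le|q|\le N+1\}$ with the open disks of radius $\frac14$ about the points $(j+\frac12,0)$, $1\le j\le N$, removed. The circles
$$C_j=\{|q|=j+1\},\qquad 1\le j\le N-1,$$
divide $P$ into a chain of $N$ pairs of pants. Let $\Lambda$ be the link given by Theorem 3.1.

Given positive integers $n_1,\dots,n_k$ with sum $N$, set
$$S=\{n_1,\ n_1+n_2,\ \dots,\ n_1+\dots+n_{k-1}\}.\tag{3.1}$$
Cutting $P$ along the circles indexed by $S$ leaves $k$ connected pieces, the $i$th of which consists of $n_i$ pairs of pants. So $L_S$ has $k$ planar components of Euler characteristics $-n_1,\dots,-n_k$, and its other $N-k$ components are annuli.

The unordered list of nonzero Euler characteristics of components is a homeomorphism invariant, and it recovers the partition $N=n_1+\dots+n_k$. The $p(N)$ partitions therefore give pairwise non-homeomorphic fillings of $\Lambda$. $\square$

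## 4. An Application: Varying the Number of Components

The link just constructed has $3N$ components, and each of its fillings $L_S$ has $N$ components. Beyond their main theorem, the authors of [CGHS] prescribe the Euler characteristic of every component of the filling, and so obtain fillings with any number of components from $1$ to $N$. The following statement contains these refinements [CGHS, Theorem 3.3 and Corollary 3.4].

**Theorem 4.1.** *For every $N>1$, there is an oriented $N$-component Legendrian link with the following property. Whenever $n_1,\dots,n_k$ are positive integers with sum $N$, the link has an exact Lagrangian filling with exactly $k$ components, of Euler characteristics $-n_1,\dots,-n_k$.*

For this we need one standard result. We regard the standard contact $\mathbb R^3$ as the complement of a point in $S^3$.

**Theorem 4.2** ([BST, Ch, EHK]). *Let $\Lambda_\pm\subset\mathbb R^3$ be oriented Legendrian links. Suppose that either they are Legendrian isotopic, or the front of $\Lambda_+$ comes from that of $\Lambda_-$ by replacing two facing cusps $\succ\ \prec$ with two horizontal strands, compatibly with orientations. Then there is an oriented exact Lagrangian cobordism with negative end $\Lambda_-$ and positive end $\Lambda_+$ whose primitive is constant on each of these two ends. It is a product in the first case, and a product with one $1$-handle attached at the cusps in the second.*

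Any two components of a link can be joined by such a handle. Indeed, choose points on their fronts with different horizontal coordinates. Reidemeister I moves create a right cusp at the left point and a left cusp at the right point. Each cusp can be given either orientation, by making the move above or below the strand. Reidemeister II moves then carry the first cusp over to face the second.

*Proof of Theorem 4.1.* Apply Theorem 3.1 to the annulus $P=\{1\le|q|\le N+1\}$, with no disks removed, and to the circles $C_j=\{|q|=j+1\}$, $1\le j\le N-1$. The end of $L'_S$ lies over $2N$ concentric circles. Label the corresponding components of $\Lambda$ by $K_1,\dots,K_{2N}$ in order of increasing radius.

Using Theorem 4.2, join $K_{2l-1}$ to $K_{2l}$ for each $l=1,\dots,N$. This gives a fixed cobordism $W$ from $\Lambda$ to an $N$-component link $\Lambda'$, and $W$ consists of $N$ pairs of pants. Stacking $W$ on $L_S$ gives a filling of $\Lambda'$. It is exact because both primitives are constant along $\Lambda$.

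Take $S$ as in (3.1), and consider the $i$th piece $\{a\le|q|\le b+1\}$ of the cut annulus, so that $b-a+1=n_i$. Over this piece, $L_S$ consists of $n_i$ annuli. One joins $K_{2a-1}$ to $K_{2b}$, and the others join $K_{2l}$ to $K_{2l+1}$ for $a\le l<b$. The pairs of pants numbered $a,\dots,b$ connect these annuli in a single cycle. The result is one component of the filling, and its Euler characteristic is $-n_i$. $\square$
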